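\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[Log-Sobolev Inequalities and Variable Diffusion]{Logarithmic Sobolev Inequalities for Non-Equilibrium Steady States with Variable Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

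\begin{document}

\begin{abstract}
We decide whether the steady state of a Fokker-Planck equation with a stable linear drift still satisfies a logarithmic Sobolev inequality when the diffusion matrix depends on the position. In every dimension $d\geq 2$, and for every hypoelliptic choice of drift and diffusion, it need not: the inequality can be destroyed by a perturbation of the diffusion that is arbitrarily small in $C^k$ and vanishes at infinity. On the other hand, the Poincar\'e inequality and a logarithmic Sobolev inequality with a power $\beta>0$ of the logarithm always hold, with constants that do not depend on the regularity of the diffusion. For non-degenerate diffusions with ellipticity ratio $K$ every $\beta<(\sqrt K-\sqrt{K-1})^2$ is admissible, and this threshold cannot be raised.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Background}
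Entropy methods rest on functional inequalities for the steady state of the equation under study. Out of equilibrium this state is rarely explicit, and the inequalities have to be extracted from the coefficients of the equation. This is a well known obstacle in the theory of hypocoercivity (see \cite{Vi}).

We consider the Fokker-Planck equation
\begin{equation}\label{eq:FP}
\partial_t f=L_{\A}f:=\dv\pa{\A(x)\nabla f+\CC xf},\qquad t>0,\ x\in\R^d,
\end{equation}
where $\CC$ is a constant real matrix and $\A(x)$ is comparable to a constant matrix $\D$. Throughout this work we assume that:
\begin{enumerate}[(A)]
\item $\D$ is symmetric and positive semi-definite.
\item The spectrum of $\CC$ lies in the open right half plane.
\item The only $\CC^T$-invariant subspace contained in $\ker\D$ is $\{0\}$.
\end{enumerate}
This covers uniformly elliptic equations, as well as the kinetic Fokker-Planck equation with harmonic confinement and a variable bath temperature.

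\begin{definition}
For $K>1$, let $\mathcal A_K$ be the set of smooth symmetric matrix fields with $\D\leq\A(x)\leq K\D$ on $\R^d$. A \textit{steady state} of \eqref{eq:FP} is a smooth positive probability density $f_\infty$, with finite moments of all orders, such that $L_\A f_\infty=0$.
\end{definition}
The condition on the moments is automatic when $\nabla\A$ is bounded, and their size will play no role. Our question is whether $f_\infty$ satisfies the \textit{logarithmic Sobolev inequality}
\begin{equation}\label{eq:LSI}
\int_{\R^d} g^2\log\pa{g^2}f_\infty\,dx\leq c\int_{\R^d}\abs{\nabla g}^2f_\infty\,dx\qquad\text{whenever }\int_{\R^d}g^2f_\infty\,dx=1,
\end{equation}
that is, whether the relative entropy is bounded by a multiple of the relative Fisher information.

When $\A=\D$ the steady state is Gaussian, \eqref{eq:LSI} holds, and a modified Fisher information decays exponentially, as was shown by Arnold and Erb in \cite{AE}. For constant diffusion, \eqref{eq:LSI} is also known for many non-explicit steady states, for instance by the work of Menegaki \cite{Me} on oscillator chains and of Monmarch\'e and Wang \cite{MW} on drifts that are contractive at large distances.

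Much less is known for variable diffusion. The Bakry-Emery method \cite{BE,AMTU,ACJ} asks for a lower bound on a curvature that contains the term $\CC x\cdot\nabla\A$, which is in general unbounded even when $\nabla \A$ is small. Coupling methods are not affected by this term. Under dissipativity conditions they give Talagrand's transport inequality (Djellout, Guillin and Wu \cite{DGW}), Poincar\'e inequalities (see also Cattiaux and Guillin \cite{CG14}) and dimension-free Harnack inequalities (Wang \cite{Wa}). They do not reach \eqref{eq:LSI}. To our knowledge, the validity of \eqref{eq:LSI} has been open even for small smooth perturbations of $\A=\II$, and that of the Poincar\'e inequality has been open for general $\A\in\mathcal A_K$.

\subsection{Main Results}
Our first theorem answers the question in the negative.

\begin{theorem}\label{thm:failure}
Let $d\geq2$, let $e\neq0$ be a vector in the range of $\D$, and let $k\in\mathbb N$ and $\eps>0$. There exists $\alpha\in C^\infty(\R^d)$ with $\norm{\alpha}_{C^k}\leq\eps$, which vanishes at infinity together with all its derivatives, such that equation \eqref{eq:FP} with
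$$\A(x)=\D+\alpha(x)\,e\otimes e$$
has a steady state for which \eqref{eq:LSI} fails for every $c$.
\end{theorem}

The second theorem describes what survives.

\begin{theorem}\label{thm:positive}
Let $K>1$. There exist $\beta>0$ and $c>0$, depending only on $\CC$, $\D$ and $K$, such that for any $\A\in\mathcal A_K$, any steady state $f_\infty$ of \eqref{eq:FP} and any smooth $g$ with $\int g^2f_\infty\,dx=1$,
\begin{align}
\int_{\R^d}\pa{g-\int_{\R^d} gf_\infty\,dy}^2f_\infty\,dx&\leq c\int_{\R^d}\abs{\nabla g}^2f_\infty\,dx,\label{eq:poincare}\\
\int_{\R^d}g^2\log^\beta\pa{2+g^2}f_\infty\,dx&\leq c\pa{1+\int_{\R^d}\abs{\nabla g}^2f_\infty\,dx}.\label{eq:beta}
\end{align}
If $\D$ is positive definite, one can take any
\begin{equation}\label{eq:betaK}
0<\beta<\beta_K:=\pa{\sqrt K-\sqrt{K-1}}^2,
\end{equation}
with $c$ depending on $\beta$ as well.
\end{theorem}

For $\beta=1$ the pair \eqref{eq:poincare}--\eqref{eq:beta} is equivalent to \eqref{eq:LSI}. For $\beta<1$ it belongs to the scale of inequalities between Poincar\'e and log-Sobolev studied in \cite{LO,BCR}. The threshold \eqref{eq:betaK} is optimal:

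\begin{theorem}\label{thm:sharp}
Let $d\geq2$, $\CC=\D=\II$, $K>1$ and $\beta>\beta_K$. There is no constant $c$ for which \eqref{eq:beta} holds for all $\A\in\mathcal A_K$.
\end{theorem}

\begin{remark}
A few comments are in order.
\begin{itemize}
\item For $k\geq2$ and small $\eps$, the diffusion process of Theorem \ref{thm:failure} satisfies the dissipativity condition of \cite{DGW} in a suitable Euclidean norm. Its steady state is then unique and satisfies Talagrand's inequality. The first measure to satisfy Talagrand's inequality but not \eqref{eq:LSI} was found in \cite{CG06}.
\item The Bakry-Emery method obtains \eqref{eq:LSI} by integrating in time an exponential decay estimate for the Fisher information. Theorem \ref{thm:failure} shows that this argument cannot be extended to all $C^k$-small perturbations of the diffusion.
\item No derivative of $\A$ enters the constants of Theorem \ref{thm:positive}. Its inequalities therefore pass to the weak limits of steady states that arise when measurable coefficients are approximated by smooth ones.
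\end{itemize}
\end{remark}

\subsection{An Outline of the Proofs}
The following picture, borrowed from the theory of large deviations \cite{FW}, serves only as a guide. Far from the origin, $-\log f_\infty(x)$ is the least cost of steering the system $\dot z=-\CC z+v$ to $x$. Inequality \eqref{eq:LSI} requires the optimal control $v$ to be of order $\abs x$ on arrival. As $\A$ is only known up to a factor $K$, optimal paths are merely quasi-minimisers of the cost associated to $\D$. At time $\tau$ before arrival their control can vanish like $\tau^\nu$, as long as $(1+\nu)^2\leq K(1+2\nu)$. The extreme case, which also appears in the sharp reverse H\"older inequality of \cite{DS}, is $1+2\nu=1/\beta_K$.

The rigorous proofs consist of the following steps:
\begin{enumerate}[(i)]
\item We derive two pointwise estimates for $f_\infty$, with exponents whose ratio is almost $K$ (Lemma \ref{lem:pointwise}).
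\item We use them to show that $f_\infty$ drops by half when the drift is followed backwards from $x$ for a time of order $\abs x^{-2\beta}$ (Lemma \ref{lem:drop}).
\item We write this drop as the divergence of a field of size $\abs x^{-\beta}f_\infty$ (Lemma \ref{lem:flux}). An integration by parts then leads to Theorem \ref{thm:positive}.
\item For Theorem \ref{thm:failure} we prescribe a density with almost flat spots and solve for $\A$. For Theorem \ref{thm:sharp} we place a thin channel of high diffusivity along an almost extreme quasi-minimiser.
\end{enumerate}

\subsection{The Structure of the Work}
The pointwise estimates are the subject of \S\ref{sec:pointwise}. Theorems \ref{thm:positive}, \ref{thm:failure} and \ref{thm:sharp} are proved in \S\ref{sec:positive}, \S\ref{sec:failure} and \S\ref{sec:sharp} respectively, and \S\ref{sec:final} lists what we leave open. Two auxiliary proofs are given in Appendix \ref{app}.

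\section{Pointwise Properties of the Steady State}\label{sec:pointwise}
In this section and the next, $\A\in\mathcal A_K$ and $f_\infty$ is a steady state. The letter $c$ denotes positive constants that may change from line to line. They depend on $\CC$, $\D$, $K$ and on the auxiliary parameters $T,\eps,\delta,h$ introduced below, but not on $\A$.

We rely on the parabolic Harnack inequality. It is due to Moser \cite{Mo} for $\D>0$ and to Golse, Imbert, Mouhot and Vasseur \cite{GIMV} for kinetic equations. For general $\CC$ and $\D$ see \cite{AR}, and see \cite{LPP} for the global form, which we state for stationary solutions.

\begin{theorem}\label{thm:harnack}
There exists $c=c(\CC,\D,K)$ such that for all $x,y\in\R^d$ and $0<t\leq1$
$$f_\infty(y)\leq c\exp\pa{c\,z^T\mathbf W_t^{-1}z}f_\infty(x),$$
where $z=x-e^{-t\CC}y$ and $\mathbf W_t=\int_0^te^{-r\CC}\D e^{-r\CC^T}dr$.
\end{theorem}

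Taking $t=1$ and integrating in $x$ over the unit ball around $e^{-\CC}y$, we see that
\begin{equation}\label{eq:apriori}
f_\infty\leq c,\qquad\text{and}\qquad f_\infty(y)=o\pa{\abs y^{-n}}\text{ at infinity for every }n.
\end{equation}

It will be convenient to move with the drift. The function
$$u(t,y):=e^{-t\tr\CC}f_\infty\pa{e^{-t\CC}y}$$
satisfies $u(0,\cdot)=f_\infty$ and
\begin{equation}\label{eq:u}
\partial_tu=\dv\pa{\A_t\nabla u},\qquad \D_t\leq\A_t\leq K\D_t,
\end{equation}
where $\A_t(y)=e^{t\CC}\A(e^{-t\CC}y)e^{t\CC^T}$ and $\D_t=e^{t\CC}\D e^{t\CC^T}$. For smooth $\eta(t,y)$ with compact support in $y$ we have the energy identity
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\int u^2\eta^2dy+\int\nabla(u\eta)^T\A_t\nabla(u\eta)\,dy=\int u^2\pa{\eta\,\partial_t\eta+\nabla\eta^T\A_t\nabla\eta}dy.
\end{equation}

We fix $T\geq1$ and only consider time intervals inside $[-T,T]$. For such an interval $I$ the matrix $\Q_I:=\int_I\D_t\,dt$ is positive definite by (C), and we set
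$$\abs z_I^2:=z^T\Q_I^{-1}z,\qquad B_I(x):=\{y:\abs{y-x}_I\leq1\},\qquad\varphi_I(z):=\frac{\varphi(\abs z_I^2)}{\sqrt{\det\Q_I}}.$$
Here $\varphi$ is the square of a fixed smooth function that vanishes on $[1,\infty)$, normalised so that $\int\varphi_I\,dz=1$. In this notation Theorem \ref{thm:harnack} reads
\begin{equation}\label{eq:harnack}
u(s,y)\leq c\,e^{c\abs{x-y}^2_{[s,t]}}\,u(t,x),\qquad 0<t-s\leq1.
\end{equation}

\begin{lemma}\label{lem:gram}
For $\delta\in(0,1]$ there is $N_\delta\geq1$ such that $\abs I\D_t\leq N_\delta\Q_J$ whenever $t\in I$, $J\subset I$ and $\abs J\geq\delta\abs I$. In particular, $\Q_J\leq\Q_I\leq N_\delta\Q_J$ for such $J$, while $\Q_J\leq N_1\frac{\abs J}{\abs I}\Q_I$ for every interval $J\subset I$.
\end{lemma}
The proof is in Appendix \ref{app}. The next lemma is obtained from Moser's logarithmic estimate \cite{Mo} and Aronson's weighted energy estimate \cite{Ar} by keeping track of the constants in the exponents.

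\begin{lemma}\label{lem:pointwise}
Let $\eps\in(0,1)$. For any $I=[s,t]\subset[-T,0]$ and $x,y\in\R^d$,
\begin{align}
u(s,y)&\leq c\,u(t,x)\exp\pa{\frac{1+\eps}4\abs{x-y}_I^2},\label{eq:lower}\\
u(t,x)&\leq c\sup_{z\in\R^d}\ u(s,z)\exp\pa{-\frac{1-\eps}{4K}\abs{x-z}_I^2}.\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Let $\rho=\delta\abs I$, with $\delta\leq1/(4T)$ to be chosen.

To show \eqref{eq:lower}, let $J=[s+\rho,t-\rho]$ and $\xi=\Q_J^{-1}(x-y)$. The path $z(r)=y+\int_{s+\rho}^r\D_{r'}\xi\,dr'$, $r\in J$, joins $y$ to $x$. The function $\ell=\log u$ satisfies $\partial_r\ell=\dv(\A_r\nabla\ell)+\nabla\ell^T\A_r\nabla\ell$. Writing $\phi=\varphi_I(\cdot-z(r))$ we find that
\begin{align*}
\frac d{dr}\int\phi\,\ell&=\int\pa{\phi\,\xi^T\D_r\nabla\ell-\nabla\phi^T\A_r\nabla\ell+\phi\,\nabla\ell^T\A_r\nabla\ell}\\
&\geq-\frac{\xi^T\D_r\xi}{4(1-\delta)}-\frac K{4\delta}\int\frac{\nabla\phi^T\D_r\nabla\phi}{\phi}\geq-\frac{\xi^T\D_r\xi}{4(1-\delta)}-\frac c{\abs I},
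\end{align*}
where the last step uses $\abs I\D_r\leq N_1\Q_I$. Moreover,
$$\int_J\xi^T\D_r\xi\,dr=\abs{x-y}_J^2\leq(1-2N_1\delta)^{-1}\abs{x-y}_I^2$$
if $2N_1\delta<1$. By \eqref{eq:harnack} and Lemma \ref{lem:gram} we have $\ell(s,y)\leq\ell(s+\rho,\cdot)+c$ on $B_I(y)$ and $\ell(t-\rho,\cdot)\leq\ell(t,x)+c$ on $B_I(x)$. Integrating over $J$ and choosing $\delta$ small gives \eqref{eq:lower}.

To show \eqref{eq:upper}, let $\psi(r,z)=-\frac1{4K}\abs{z-x}^2_{[r,t+2\rho]}$, which solves
$$\partial_r\psi+K\nabla\psi^T\D_r\nabla\psi=0.$$
As $u$ is bounded, we can approximate $e^\psi$ by compactly supported $\eta$ in \eqref{eq:energy} and conclude that $\int u^2e^{2\psi}dz$ is non-increasing on $[s,t+\rho]$. At time $t+\rho$ we have $ue^\psi\geq u(t,x)/c$ on $B_I(x)$, by \eqref{eq:harnack} and Lemma \ref{lem:gram}. At time $s$ we use $\Q_{[s,t+2\rho]}\leq(1+2N_{1/2}\delta)\Q_I$. Denoting the supremum in \eqref{eq:upper} by $M$, we obtain
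$$u(t,x)^2\sqrt{\det\Q_I}\leq cM^2\int_{\R^d}\exp\pa{\frac{\abs z_I^2}{2K}\pa{1-\eps-\frac1{1+2N_{1/2}\delta}}}dz.$$
For small $\delta$ the integral equals $c\sqrt{\det\Q_I}$, and \eqref{eq:upper} follows.
\end{proof}

A first consequence, whose proof we also postpone to Appendix \ref{app}, is:
\begin{lemma}\label{lem:gauss}
There exists $c_0=c_0(\CC,\D,K)\geq1$ such that
$$c_0^{-1}e^{-c_0\abs x^2}\leq f_\infty(x)\leq c_0e^{-\abs x^2/c_0},\qquad x\in\R^d.$$
\end{lemma}

\section{The Inequalities that Survive}\label{sec:positive}
This section is devoted to Theorem \ref{thm:positive}. An index $\tau>0$ in $\Q_\tau$, $\abs\cdot_\tau$, $B_\tau$ and $\varphi_\tau$ will stand for the interval $[-\tau,0]$.

\subsection{Step 1: The Drop of the Steady State Against the Drift}

\begin{lemma}\label{lem:drop}
There exist $\beta>0$ and $c$ such that
$$\sup_{B_\tau(x)}u(-\tau,\cdot)\leq\frac12f_\infty(x)\qquad\text{whenever }0<\tau\leq1\text{ and }\abs x\geq c\,\tau^{-\frac1{2\beta}}.$$
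If $\D$ is positive definite, any $\beta\in(0,\beta_K)$ is admissible.
\end{lemma}

\begin{proof}
By (B) we can choose $T\geq2$ such that $\abs{e^{t\CC}y}\geq2c_0\abs y$ for all $t\geq T/2$ and $y\in\R^d$. Let $\eps\in(0,1)$ and
$$\kappa:=K\frac{1+\eps}{1-\eps},\qquad b:=\kappa+\sqrt{\kappa(\kappa-1)},\qquad0<h\leq\frac1{2bN_1}.$$
Set $\tau_k=(1-h)^{-k}\tau$ and let $n$ be the first index with $\tau_n\geq T/2$, so that $\tau_n\leq T$. The interval $J_k=[-\tau_k,-\tau_{k-1}]$ has length $h\tau_k$.

Assume that $u(-\tau,y_0)>f_\infty(x)/2$ for some $y_0\in B_\tau(x)$. We have to bound $\abs x$. Using \eqref{eq:upper} on $J_1,\dots,J_n$ we successively find points $y_1,\dots,y_n$ such that
\begin{equation}\label{eq:chain}
u(-\tau_k,y_k)\geq c^{-k-1}f_\infty(x)\exp\pa{\frac{1-\eps}{4K}\sum_{j=1}^ks_j^2},\qquad s_j:=\abs{y_j-y_{j-1}}_{J_j}.
\end{equation}
Let $m_k:=\abs{y_k-x}_{\tau_k}$. Comparing \eqref{eq:chain} with \eqref{eq:lower} on $[-\tau_k,0]$ gives $\sum_{j\leq k}s_j^2\leq\kappa m_k^2+c_1(k+1)$ for some constant $c_1$. Equivalently,
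\begin{equation}\label{eq:W}
W_k:=b\,m_k^2-\sum_{j=1}^ks_j^2+c_1(k+1)\geq(b-\kappa)m_k^2.
\end{equation}

Suppose that $h_-\Q_{\tau_k}\leq\Q_{J_k}\leq h_+\Q_{\tau_k}$, with $0\leq h_-\leq h_+<1/b$. Since $\Q_{\tau_{k-1}}=\Q_{\tau_k}-\Q_{J_k}$, the triangle inequality gives
$$m_k\leq\sqrt{1-h_-}\;m_{k-1}+\sqrt{h_+}\;s_k.$$
Maximising over $s_k$, we see that $b\,m_k^2-s_k^2\leq\frac{b(1-h_-)}{1-bh_+}m_{k-1}^2$. Together with \eqref{eq:W} this yields
\begin{equation}\label{eq:recursion}
W_k\leq(1+\theta)W_{k-1}+c_1,\qquad\theta:=\frac{b\,(bh_+-h_-)}{(b-\kappa)(1-bh_+)}.
\end{equation}
By Lemma \ref{lem:gram} we may always take $h_-=0$ and $h_+=N_1h$. As $W_0\leq b+c_1$ and $e^{nh}\leq T/\tau$, we find that
\begin{equation}\label{eq:endpoint}
\abs{y_n-x}^2\leq c\,m_n^2\leq c(1+\theta)^n\leq c\,\tau^{-1/\beta}
\end{equation}
with $\beta=h/\theta$.

If $\D$ is positive definite, the continuity of $\D_t$ allows us to take $h_\pm=(1\pm\eps)h$ as long as $\tau_k$ is below a threshold that depends only on $\CC$, $\D$ and $\eps$. The number of remaining steps is bounded independently of $\tau$, so they only affect the constant in \eqref{eq:endpoint}. For this choice, letting $\eps$ and $h$ go to zero,
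$$\frac\theta h\longrightarrow\left.\frac{b(b-1)}{b-\kappa}\right|_{\kappa=K}=\pa{\sqrt K+\sqrt{K-1}}^2=\frac1{\beta_K}.$$
Thus \eqref{eq:endpoint} holds with any given $\beta<\beta_K$.

Lastly, \eqref{eq:chain}, Lemma \ref{lem:gauss} and the choice of $T$ imply that
$$c^{-n-1}e^{-c_0\abs x^2}\leq u(-\tau_n,y_n)\leq c\,e^{-4c_0\abs{y_n}^2}.$$
Hence $\abs{y_n}\leq\abs x/2+c\sqrt{n+1}$. Since $n\leq h^{-1}\log(T/\tau)$, we conclude from \eqref{eq:endpoint} that $\abs x\leq c\,\tau^{-1/(2\beta)}$.
\end{proof}

\subsection{Step 2: The Drop as a Divergence}

\begin{lemma}\label{lem:flux}
For any $\tau\in(0,1/2]$ there is a vector field $\mathcal J$ with $\abs{\mathcal J}\leq c\sqrt\tau\,f_\infty$ such that, in the sense of distributions,
$$f_\infty-\varphi_\tau*u(-\tau,\cdot)=\dv\mathcal J.$$
\end{lemma}

\begin{proof}
As $\frac d{dr}\Q_r=\D_{-r}$, a direct computation shows that $\partial_r\varphi_r=-\dv\Phi_r$, with $\Phi_r(z)=\frac12\varphi_r(z)\D_{-r}\Q_r^{-1}z$. By \eqref{eq:u},
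$$\partial_r\big(\varphi_r*u(-r,\cdot)\big)=-\dv j_r,\qquad j_r:=\varphi_r*\big(\A_{-r}\nabla u(-r,\cdot)\big)+\Phi_r*u(-r,\cdot).$$
Since $\varphi_r*u(-r,\cdot)\to f_\infty$ locally uniformly as $r\to0$, the field $\mathcal J=\int_0^\tau j_r\,dr$ has the desired properties once we show that
\begin{equation}\label{eq:dyadic}
\int_{s/2}^s\abs{j_r(x)}dr\leq c\sqrt s\,f_\infty(x),\qquad0<s\leq\tfrac12.
\end{equation}

By \eqref{eq:harnack} and Lemma \ref{lem:gram}, $u\leq cf_\infty(x)$ on the cylinder $[-2s,-s/2]\times\{\abs{y-x}_s\leq2\}$. Take $0\leq\eta\leq 1$ that equals one on $[-s,-s/2]\times B_s(x)$ and vanishes at $t=-2s$ and for $\abs{y-x}_s\geq2$. Lemma \ref{lem:gram} allows us to have $\abs{\partial_t\eta}+\nabla\eta^T\D_t\nabla\eta\leq c/s$. Then \eqref{eq:energy} gives
$$\int_{-s}^{-s/2}\int_{B_s(x)}\abs{\A_t\nabla u}^2dy\,dt\leq c\int_{-s}^{-s/2}\int_{B_s(x)}\nabla u^T\A_t\nabla u\,dy\,dt\leq c\abs{B_s(x)}f_\infty(x)^2.$$
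For $r\in[s/2,s]$ the kernel $\varphi_r$ is supported in $B_s(0)$ and bounded by $c/\abs{B_s(0)}$. The Cauchy-Schwarz inequality now gives \eqref{eq:dyadic} for the first term of $j_r$. For the second term we use $\abs{\D_{-r}\Q_r^{-1}z}^2\leq c\abs z_r^2/r$, which implies that $\abs{\Phi_r}\leq c\,r^{-1/2}\varphi_r$.
\end{proof}

\subsection{Step 3: The Proof of Theorem \ref{thm:positive}}
We first obtain a weighted estimate, known as a $U$-bound, and then conclude along the lines of \cite{HZ}.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Let $\beta$ and $c$ be as in Lemma \ref{lem:drop}, and let $R$ be so large that $\tau=(c/R)^{2\beta}\leq1/2$. If $g$ is smooth and compactly supported in $\{\abs x\geq R\}$, Lemmas \ref{lem:drop} and \ref{lem:flux} give
$$\frac12\int g^2f_\infty\,dx\leq-2\int g\,\nabla g\cdot\mathcal J\,dx\leq cR^{-\beta}\int\abs g\abs{\nabla g}f_\infty\,dx,$$
and therefore $R^{2\beta}\int g^2f_\infty\,dx\leq c\int\abs{\nabla g}^2f_\infty\,dx$. For a general smooth $g$ we apply this to $\chi_kg$, where $\sum\chi_k^2=1$ is a dyadic partition of unity with $\sum\abs{\nabla\chi_k}^2\leq c$. Summation yields
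\begin{equation}\label{eq:U}
\int\abs x^{2\beta}g^2f_\infty\,dx\leq c_2\int\pa{\abs{\nabla g}^2+g^2}f_\infty\,dx.
\end{equation}

Let $B=\{\abs x^{2\beta}\leq2c_2\}$ and let $\bar g$ be the Lebesgue average of $g$ on $B$. Applying \eqref{eq:U} to $g-\bar g$ we get
$$\frac12\int(g-\bar g)^2f_\infty\,dx\leq\int_B(g-\bar g)^2f_\infty\,dx+\frac12\int\abs{\nabla g}^2f_\infty\,dx.$$
The Poincar\'e inequality on $B$ and Lemma \ref{lem:gauss} now give \eqref{eq:poincare}.

To show \eqref{eq:beta}, let $G=ge^{-c_0\abs x^2}$. By Lemma \ref{lem:gauss}, $\int G^2dx\leq c$ and $\int\abs{\nabla G}^2dx\leq c(1+\int\abs{\nabla g}^2f_\infty\,dx)$. On the set where $\abs g\leq e^{(d+2)c_0\abs x^2}$ we have $\log^\beta(2+g^2)\leq c(1+\abs x^{2\beta})$, and \eqref{eq:U} applies. On its complement
$$g^2\log^\beta\pa{2+g^2}f_\infty\leq c\abs g^{2+2/d}\leq c\abs G^{2+4/d}.$$
The Gagliardo-Nirenberg inequality $\int\abs G^{2+4/d}\leq c\int\abs{\nabla G}^2\pa{\int G^2}^{2/d}$ completes the proof.
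\end{proof}

\section{The Failure of the Logarithmic Sobolev Inequality}\label{sec:failure}
Let $\gamma=c\,e^{-V_0}$ be the steady state for $\A=\D$. Here $V_0(x)=\frac12x^T\mathbf\Sigma^{-1}x$, where $\mathbf\Sigma>0$ solves $\CC\mathbf\Sigma+\mathbf\Sigma\CC^T=2\D$ (see \cite{AE}). The Hamiltonian
$$H(x,p):=p^T\D p-\CC x\cdot p$$
satisfies $H(x,\nabla V_0(x))=0$. Since $d\geq2$ and $\CC$ is invertible, there is $x_0$ such that $\partial_eV_0(x_0)>0$ and $\CC x_0\notin\R e$, where $\partial_e=e\cdot\nabla$. We fix an open ball $U$ around $x_0$, of radius less than $\abs{x_0}/2$, such that $\partial_eV_0>0$ on $\overline U$.

\subsection{A Phase with a Flat Spot}
The following is an elementary case of the flexibility of open differential relations (compare \cite{Gr}).

\begin{lemma}\label{lem:phase}
For any $\eps,\eta>0$ there is a smooth $V\geq V_0/2$, equal to $V_0$ outside a compact subset of $U$, such that $\abs{\nabla V(x_0)}<\eta$ and
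\begin{equation}\label{eq:inclusion}
\partial_eV>0,\qquad\abs{H(x,\nabla V)}<\eps\pa{\partial_eV}^2\qquad\text{on }\overline U.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_0=\nabla V_0(x_0)$, choose $\omega_1$ with $\omega_1\cdot e>0$ and $\omega_1\cdot\CC x_0=0$, and set $\omega_s=(1-s)p_0+s\omega_1$ for $s\in[0,1]$. As $\omega_s\cdot e>0$ and $e$ is in the range of $\D$, we have $\omega_s^T\D\omega_s>0$. Also, $\CC x_0\cdot\omega_s=(1-s)p_0^T\D p_0$. The path
$$p(s):=\frac{\CC x_0\cdot\omega_s}{\omega_s^T\D\omega_s}\,\omega_s$$
therefore joins $p_0$ to $0$, satisfies $H(x_0,p(s))=0$, and has $p(s)\cdot e>0$ for $s<1$. Fix $s_1<1$ with $\abs{p(s_1)}<\eta$ and let $\Gamma=p([0,s_1])$. By compactness there is $\delta>0$ such that $p\cdot e>0$ and $\abs{H(x,p)}<\eps(p\cdot e)^2$ whenever $\abs{x-x_0}\leq\delta$ and $\operatorname{dist}(p,\Gamma)\leq\delta$.

Let $\chi$ be smooth, supported in the unit ball, with $\chi(0)=1$. Choose $p_1,\dots,p_n\in\Gamma$ with $p_n=p(s_1)$ and $\abs{p_{j+1}-p_j}(\norm\chi_\infty+\norm{\nabla\chi}_\infty)\leq\delta/2$ for $0\leq j<n$. Define
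$$V_{j+1}(x)=V_j(x)+(p_{j+1}-p_j)\cdot(x-x_0)\,\chi\pa{\frac{x-x_0}{\rho_j}}.$$
Then $\nabla V_j(x_0)=p_j$, and the gradient of the added term is at most $\delta/2$. We take $\rho_j\leq\delta$ so small that the closed ball of radius $\rho_j$ around $x_0$ lies in $U$, and that $\abs{\nabla V_j-p_j}\leq\delta/2$ on it. Each step then preserves \eqref{eq:inclusion}. If the radii are small enough we also have $V_n\geq V_0/2$, and $V=V_n$ is as required.
\end{proof}

\subsection{From the Phase to an Exact Steady State}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
Since $\partial_eL_\D=L_\D\partial_e+\CC e\cdot\nabla$, every smooth $F$ satisfies
$$L_\D\partial_e^2F=\partial_e\,\mathcal GF,\qquad\mathcal GF:=\partial_eL_\D F-2\,\CC e\cdot\nabla F.$$
Consequently, if
\begin{equation}\label{eq:ansatz}
f=\partial_e^2F\qquad\text{and}\qquad\alpha\,\partial_ef=-\mathcal GF,
\end{equation}
then $L_\A f=L_\D f+\partial_e(\alpha\,\partial_ef)=0$ for $\A=\D+\alpha\,e\otimes e$.

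The function $F_0(x)=\int_0^\infty s\,\gamma(x+se)\,ds$ satisfies $\partial_e^2F_0=\gamma$. Thus $\mathcal GF_0$ is constant on lines parallel to $e$. It tends to zero along them in the direction of $e$, and so $\mathcal GF_0=0$.

Given $\eps,\eta>0$, take $V$ from Lemma \ref{lem:phase} and set, for large $R$,
$$F(x):=F_0(x)\exp\pa{R^2(V_0-V)(x/R)}.$$
For $x=R\xi$ with $\xi\in\overline U$, this reads $F=cR^{-2}q(\xi,R^{-2})e^{-R^2V(\xi)}$, where
$$q(\xi,\lambda)=\int_0^\infty s\,e^{-s\,\partial_eV_0(\xi)-\lambda s^2V_0(e)}ds$$
is smooth and positive on $\overline U\times[0,1]$. Differentiating, we find that
\begin{gather*}
\partial_e^2F=R^2F\left[(\partial_eV)^2+O(R^{-2})\right],\qquad\partial_e^3F=-R^3F\left[(\partial_eV)^3+O(R^{-2})\right],\\
\mathcal GF=-R^3F\left[\partial_eV\,H(\xi,\nabla V)+O(R^{-2})\right].
\end{gather*}
The brackets are functions of $\xi$, and the error terms are $O(R^{-2})$ in every $C^m(\overline U)$.

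For large $R$ we can therefore define $f$ and $\alpha$ by \eqref{eq:ansatz} on $RU$. Outside a compact subset of $RU$ they equal $\gamma$ and $0$, and we extend them accordingly. As $f-\gamma=\partial_e^2(F-F_0)$, the mass of $f$ is one. By Lemma \ref{lem:phase} we have on $RU$, for large $R$,
$$0<f\leq e^{-V_0/4},\qquad\abs\alpha<\eps,\qquad\nabla^m\alpha=O(R^{-m}),$$
and $\abs{\nabla\log f}\leq2\eta R$ on the unit ball around $Rx_0$. Let $g=\chi(\cdot-Rx_0)/\sqrt f$, where $\chi$ is smooth, supported in the unit ball, and $\int\chi^2dx=1$. Then $\int g^2f\,dx=1$ and, for large $R$,
\begin{equation}\label{eq:test}
\int g^2\log\pa{g^2}f\,dx\geq\frac{V_0(x_0)}5R^2,\qquad\int\abs{\nabla g}^2f\,dx\leq3\eta^2R^2.
\end{equation}

We carry out this construction for each $j\geq1$, with $\eps/j$ and $1/j$ in place of $\eps$ and $\eta$. We choose $R=R_j$ so large that, in addition, $R_j\geq3R_{j-1}$ for $j\geq 2$ and all derivatives of $\alpha$ up to order $k+j$ are bounded by $\eps/j$. The sets $R_jU$ are disjoint, so all the modifications can be made at once. The resulting $\alpha$ has the stated properties, and the resulting $f$ is a steady state. By \eqref{eq:test}, a constant in \eqref{eq:LSI} would have to be at least $j^2V_0(x_0)/15$ for every $j$.
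\end{proof}

\section{The Optimality of the Exponent}\label{sec:sharp}
In this section we prove Theorem \ref{thm:sharp}. It is enough to consider $d=2$ and $\A=a(x)\II$, as in higher dimensions we can multiply the steady state by a standard Gaussian. We choose $\nu>0$ with $\beta_K<\frac1{1+2\nu}<\beta$. The first of these inequalities is equivalent to
$$K':=1+\frac{\nu^2}{1+2\nu}<K.$$
Constants will now be independent of a large parameter $R$.

We identify $\R^2$ with $\mathbb C$. The fundamental solution for $a=1$ is
$$p_t(y,x)=\frac{e^{-S_t(y,x)}}{2\pi(1-e^{-2t})},\qquad S_t(y,x):=\frac{\abs{x-e^{-t}y}^2}{2(1-e^{-2t})}.$$
Writing $x-e^{-t}y=\frac{1+e^{-t}}2(x-y)+\frac{1-e^{-t}}2(x+y)$, expanding the square and using the arithmetic-geometric mean inequality, we find that
\begin{equation}\label{eq:S}
S_t(y,x)\geq S(y,x):=\frac14\pa{\abs{x^2-y^2}+\abs x^2-\abs y^2},\qquad t>0.
\end{equation}

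\subsection{Step 1: The Channel}
For $0\leq r\leq r_0<1/2$ and a parameter $r_1>0$, let
$$w(r)=1+re^{i\phi(r)},\qquad\phi(r)=2\arctan\pa{(r/r_1)^\nu},\qquad\zeta(r)=\sqrt{w(r)},$$
with the principal root. Note that $r\phi'=\nu\sin\phi$. The quantity $s(r):=S(\zeta(r),1)$ equals $\frac14(r+1-\abs w)=\frac{r(1-\cos\phi)}{2(1+r+\abs w)}$, so that
\begin{equation}\label{eq:s}
\frac{r(1-\cos\phi)}{4(1+r)}\leq s(r)\leq\frac{r(1-\cos\phi)}4.
\end{equation}
If the curve is traversed from $\zeta(r)$ to $1$ with speed $|\dot\zeta|=\abs\zeta$, its action is
$$E(r):=\frac14\int|\dot\zeta+\zeta|^2dt=\frac14\pa{\int_0^r\abs{w'}d\rho+1-\abs{w(r)}}\leq s(r)+\frac{\nu^2}8\int_0^r\sin^2\phi\,d\rho,$$
since $\abs{w'}^2=1+\nu^2\sin^2\phi$. As
$$\big(r(1-\cos\phi)\big)'=1-\cos\phi+\nu\sin^2\phi\geq\pa{\tfrac12+\nu}\sin^2\phi,$$
we conclude from \eqref{eq:s} that $E(r)\leq K'(1+r_0)s(r)$. We fix $r_0$ and $\delta>0$, independently of $r_1$, such that
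\begin{equation}\label{eq:quasi}
E(r)\leq(1-2\delta)K\,s(r),\qquad0\leq r\leq r_0.
\end{equation}
When $r_1\to0$ we have $\abs{\zeta(r_0)}^2\to1-r_0$ and $s(r_0)\to r_0/2$. We can thus fix $r_1$ with
\begin{equation}\label{eq:entrance}
\tfrac12\abs{\zeta(r_0)}^2+(1-\delta)s(r_0)<\tfrac12.
\end{equation}

From now on we parametrise the curve, $s$ and $E$ by the time $\tau\in[0,\tau_0]$ that remains until arrival at $1$. This time is comparable to $r$. Let
$$z(\tau)=R\zeta,\qquad v=z-z',\qquad\sigma=R^{-\frac1{1+2\nu}},\qquad n=\tau/\sigma^2,$$
and note that $\sigma\to0$ and $R\sigma\to\infty$. We have $\abs{z'}=\abs z$, and the angle between $z'$ and $z$ is $\abs{\arg(w'/w)}\leq c\phi$. Since $\phi$ is comparable to $\tau^\nu$,
\begin{equation}\label{eq:sizes}
\frac14\int_0^\tau\abs v^2=R^2E(\tau),\qquad\sigma\abs{v(\tau)}\leq c\,n^\nu,\qquad R^2s(\tau)\geq\frac{n^{1+2\nu}}c.
\end{equation}

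We choose a smooth $a:\R^2\to[1,K]$ with $\abs{\nabla a}\leq c/\sigma$, which equals $K$ within distance $\sigma$ of the arc $z([\sigma^2,\tau_0])$ and $1$ beyond distance $2\sigma$. The equation is uniformly elliptic and its diffusion is constant outside a compact set, so it has a steady state $f_\infty$ (see \cite{Kh}). Let $B$ be the disc of radius $\sigma$ around $z(0)=R$, and let $m=\inf_Bf_\infty$. We will show that $f_\infty$ is almost flat on $B$.

\subsection{Step 2: The Transport Along the Channel}

\begin{lemma}\label{lem:channel}
For large $R$, the standard Gaussian $\gamma$ satisfies $\gamma\leq m$ on $B$, and
\begin{equation}\label{eq:channel}
f_\infty(y)\leq c\,m\,e^{(1-\delta)R^2s(\tau)}\qquad\text{if }\sigma^2\leq\tau\leq\tau_0\text{ and }\abs{y-z(\tau)}\leq2\sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma^2\leq t\leq\min(2\sigma^2,\tau)$. Since $\abs{z(\tau-t)-e^{-t}z(\tau)}\leq\int_{\tau-t}^\tau\abs v\leq c\sigma n^\nu$, Theorem \ref{thm:harnack} gives
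\begin{equation}\label{eq:shortstep}
f_\infty(y)\leq e^{cn^{2\nu}}f_\infty(x)\qquad\text{if }\abs{y-z(\tau)}\leq2\sigma\text{ and }\abs{x-z(\tau-t)}\leq\sigma.
\end{equation}
Taking $t=\tau$ proves \eqref{eq:channel} for $\tau\leq2\sigma^2$.

For larger $\tau$, let $\ell=\log f_\infty$, $\psi(y)=\sigma^{-2}\varphi(\abs{y-z(\tau)}^2/\sigma^2)$ and $\Lambda(\tau)=\int\psi\ell\,dy$. When $\tau\geq\sigma^2$ we have $K\Delta\ell+K\abs{\nabla\ell}^2+y\cdot\nabla\ell+2=0$ on the support of $\psi$. Subtracting the integral of this equation against $\psi$ from $\Lambda'=\int\psi\,z'\cdot\nabla\ell\,dy$, we get
\begin{align*}
\Lambda'&=\int\pa{\psi\,(z'-y)\cdot\nabla\ell+K\nabla\psi\cdot\nabla\ell-K\psi\abs{\nabla\ell}^2}dy-2\\
&\leq\frac1{4K}\int\abs{z'-y+K\frac{\nabla\psi}\psi}^2\psi\,dy\leq\frac1{4K}\pa{\abs v+\frac c\sigma}^2.
\end{align*}
We integrate this over $[\sigma^2,\tau-\sigma^2]$, and use \eqref{eq:shortstep} with $t=\sigma^2$ at both ends. By \eqref{eq:sizes},
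$$\ell(y)\leq\log m+\frac{R^2E(\tau)}K+c\pa{n^{1+\nu}+n^{2\nu}}.$$
The last term is at most $\delta R^2s(\tau)+c$, and \eqref{eq:channel} follows from \eqref{eq:quasi}.

Next, \eqref{eq:lower} on $[-T,0]$ with $y=0$ and $T$ large, together with Lemma \ref{lem:gauss}, gives $f_\infty(x)\geq c_\eps^{-1}e^{-(1+\eps)\abs x^2/2}$ for any $\eps>0$. Using this at $x=z(\tau_0)$, we see from \eqref{eq:channel} and \eqref{eq:entrance} that $m\geq c^{-1}e^{-\lambda R^2}$ for some $\lambda<1/2$. As $\gamma\leq e^{-(R-1)^2/2}$ on $B$, the proof is complete.
\end{proof}

\subsection{Step 3: The Flatness at the End of the Channel}

\begin{lemma}\label{lem:flat}
For large $R$ we have $\sup_Bf_\infty\leq R^c\,m$.
\end{lemma}

\begin{proof}
Differentiating $\int p_t(y,x)f_\infty(y)\,dy$ in $t$ and using $L_\A f_\infty=0$, we obtain for $x\in B$ the Duhamel formula
\begin{equation}\label{eq:duhamel}
f_\infty(x)=\gamma(x)+\int_0^\infty\int_{\R^2}f_\infty(y)\dv_y\big((a-1)\nabla_yp_t(y,x)\big)\,dy\,dt.
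\end{equation}
Only points $y$ with $\abs{y-z(\tau)}\leq2\sigma$ for some $\tau\in[\sigma^2,\tau_0]$ contribute. They lie in a set of area at most $cR^2$, and for them
$$\abs{\dv_y\big((a-1)\nabla_yp_t\big)}\leq cR^2e^{-t}\pa{1+t^{-3}}e^{-S_t(y,x)}.$$

The vectors $x-e^{-t}y$ and $z(0)-e^{-t}z(\tau)$ differ by at most $3\sigma$. Since $\abs{z(0)-z(\tau)}\geq R\sigma^2/c$, there is a constant $c_3$ such that both have length at least $R\sigma^2/c_3$ when $t\leq\sigma^2/c_3$. For these $t$, the ratio of their lengths tends to one as $R\to\infty$, and $S_t(y,x)\geq\sigma^2/t$. For the remaining $t$, the square roots of $S_t(y,x)$ and $S_t(z(\tau),z(0))$ differ by at most a constant. In both cases \eqref{eq:S} gives
$$S_t(y,x)\geq\pa{1-\tfrac\delta2}R^2s(\tau)-c.$$
The bound for small $t$ also shows that $\int_0^\infty e^{-t}(1+t^{-3})e^{-\delta S_t(y,x)/2}dt\leq R^c$. Consequently,
$$\int_0^\infty\abs{\dv_y\big((a-1)\nabla_yp_t\big)}dt\leq R^ce^{-(1-\delta)R^2s(\tau)}.$$
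Inserting this and Lemma \ref{lem:channel} into \eqref{eq:duhamel} concludes the proof.
\end{proof}

\subsection{Step 4: The Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\mu=f_\infty\,dx$ and $N=\lceil\log R\rceil$. For $0\leq j\leq N$ let $B_j$ be the disc of radius $\frac\sigma2(1+j/N)$ around $z(0)$. By Lemma \ref{lem:flat}, $\mu(B_N)\leq4R^c\mu(B_0)$, so $\mu(B_{j+1})\leq c\,\mu(B_j)$ for some $j<N$. Take a smooth $0\leq\chi\leq1$ that equals one on $B_j$, vanishes outside $B_{j+1}$ and has $\abs{\nabla\chi}\leq4N/\sigma$. Then $g=\chi/\norm\chi_{L^2(\mu)}$ satisfies
$$\int\abs{\nabla g}^2d\mu\leq c\,R^{\frac2{1+2\nu}}\log^2R.$$
On the other hand, $\int_{B_j}g^2d\mu\geq1/c$, and Lemma \ref{lem:gauss} shows that $g^2\geq1/\mu(B)\geq e^{R^2/c}$ on $B_j$. Hence
$$\int g^2\log^\beta\pa{2+g^2}d\mu\geq R^{2\beta}/c.$$
Since $\beta>\frac1{1+2\nu}$, the constant in \eqref{eq:beta} must tend to infinity with $R$.
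\end{proof}

\section{Final Remarks}\label{sec:final}
The steady states considered here always have two-sided Gaussian bounds. What fails in Theorems \ref{thm:failure} and \ref{thm:sharp} is a local property: the logarithm of the density can be almost flat on small sets far from the origin. The construction needs a direction that is transversal to the drift, which is where the assumption $d\geq2$ enters.

Two questions are left open. We do not know whether \eqref{eq:beta} holds at the endpoint $\beta=\beta_K$. For degenerate $\D$ our argument gives a positive exponent, but we have not determined the optimal one.

\appendix
\section{Additional Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:gram}]
Let $I=[t_0,t_0+\abs I]$ and $\xi\in\R^d$, and set
$$\psi(s)=\D^{1/2}e^{(t_0+s\abs I)\CC^T}\xi,\qquad s\in[0,1].$$
We need to show that $\sup\abs\psi^2\leq N_\delta\int_{J'}\abs\psi^2ds$ for every interval $J'\subset[0,1]$ of length $\delta$. By the Cayley-Hamilton theorem, $\psi$ solves a monic linear differential equation of order $d$ with constant scalar coefficients, which are bounded in terms of $d$ and $T\norm\CC$. By homogeneity we may assume that the Cauchy data of $\psi$ at $s=0$ have norm one. The coefficients, the Cauchy data and the position of $J'$ then range over a compact set, and both sides of the desired inequality depend continuously on them. The integral never vanishes, as each such solution is analytic and not identically zero. This proves the first statement, and the others follow by integration in $t$.
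\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
Choose $T\geq1$ with $\norm{e^{-T\CC}}\leq1/4$. Inequality \eqref{eq:upper} on $[-T,0]$ gives
$$f_\infty(x)\leq c\sup_yf_\infty(y)\,e^{-\abs{x-e^{-T\CC}y}^2/c}.$$
Let $M(r)=\sup_{\abs x\geq r}f_\infty(x)$. If $\abs x\geq r$ and $\abs y\leq2r$, then $\abs{x-e^{-T\CC}y}\geq r/2$. Using \eqref{eq:apriori}, we find $c_4\geq1$ such that
$$M(r)\leq c_4\max\pa{M(2r),e^{-r^2/c_4}}.$$
For $r\geq1$ we iterate this inequality. Since $c_4^kM(2^kr)\to0$ by \eqref{eq:apriori},
$$M(r)\leq\sup_{j\geq0}c_4^{j+1}e^{-4^jr^2/c_4}\leq c\,e^{-r^2/c_4}.$$
Together with $f_\infty\leq c$, this is the upper bound. It implies that half of the mass of $f_\infty$ lies in a ball of radius $c$ around the origin, so $f_\infty(y)\geq1/c$ for some $\abs y\leq c$. Theorem \ref{thm:harnack} with $t=1$ now gives the lower bound.
\end{proof}

\end{document}
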